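\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{\vspace{-0.7cm} A greedy approach to $C_4$-free subgraphs with large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery, Pokrovskiy and Sudakov proved that, for an absolute constant $c$, average degree $2^{ct^2\log t}$ forces a subgraph with average degree at least $t$ and girth at least 6. We give a one-page proof of this theorem, based on a greedy choice and a double count. It uses no random sampling, and no reduction to almost regular or very unbalanced graphs. A second use of the same greedy choice then lowers the bound to $2^{O(t\log t)}$.
\end{abstract}

\section{Introduction}
A graph has girth at least $g$ if none of its cycles has fewer than $g$ edges. In 1983, Thomassen~\cite{Thomassen} conjectured that, given $t$ and $g$, a sufficiently large average degree guarantees a subgraph whose girth is at least $g$ and whose average degree is still at least $t$.

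When all degrees are comparable, such a subgraph can be found by sampling edges at random and then destroying the few short cycles that survive. The general problem does not reduce to this case, because of the highly irregular graphs constructed by Pyber, R\"odl and Szemer\'edi~\cite{PRS}. Odd cycles are avoided by passing to a bipartite subgraph, so the first real obstacle is the 4-cycle. K\"uhn and Osthus~\cite{KO} overcame it, proving the case $g=6$ with a bound double exponential in $t$. Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR} found a second proof, through a theorem of F\"uredi on hypergraphs. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} then removed one exponential, as follows.

\begin{theorem}[\cite{MPS}]\label{main}
There is a constant $c>0$ for which the following holds for all $t\in\mathbb{N}$. If a graph has average degree at least $2^{ct^2\log t}$, then it has a subgraph with girth at least 6 and average degree at least $t$.
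\end{theorem}

Their proof is an iteration, each step of which splits into two cases. In one, the maximum degree is polynomial in the average degree, and the graph is regularised by random sampling and then randomly sparsified. In the other, the graph is bipartite and very unbalanced, and a procedure for reducing codegrees is followed by a further random sampling.

Later work, beginning with McCarty~\cite{McCarty}, has concentrated on finding an \emph{induced} $C_4$-free subgraph with average degree at least $t$ in a $K_{s,s}$-free graph. Du, Gir\~ao, Hunter, McCarty and Scott~\cite{DGHMS} showed that average degree $t^{O(s^3)}$ is enough, which yields Theorem~\ref{main} with the weaker bound $t^{O(t^6)}$. For $s$ large in terms of $t$, Gir\~ao and Hunter~\cite{GH} obtained the bound $s^{O(t^4)}$, and Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST1} improved this to $s^{O(t^2)}$. The arguments in~\cite{DGHMS,GH} again treat almost regular and very unbalanced graphs separately.

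Our main purpose is to show that this division into cases is not needed for Theorem~\ref{main}, and neither is the machinery used in either case. In Section~\ref{sec:main} we prove the theorem from first principles, with $c=14$, by iterating one elementary lemma. With one more short argument, given in Section~\ref{sec:better}, the same lemma saves a factor of $t$ in the exponent. To our knowledge, the bound in Theorem~\ref{main} had not previously been improved.

\begin{theorem}\label{better}
For all $t\in\mathbb{N}$, if a graph has average degree at least $(4t)^{2t+5}$, then it has a subgraph with girth at least 6 and average degree at least $t$.
\end{theorem}

\vspace{0.25cm}
\noindent{\bf Notation.}\, We write $e(G)$ and $d(G)$ for the number of edges and the average degree of a graph $G$, and $N_G(v)$ for the neighbourhood of a vertex $v$. If $A$ and $B$ are disjoint vertex sets, then $G[A,B]$ has vertex set $A\cup B$ and consists of the edges of $G$ joining $A$ to $B$. Forests have infinite girth, logarithms are to base 2, and $k,n,s,t$ are positive integers.

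\section{Proof of the main result}\label{sec:main}
We keep the outer strategy of~\cite{KO,MPS}. If a bipartite graph has no suitable $C_4$-free subgraph, then we pass repeatedly to the neighbourhood of a vertex until a large complete bipartite graph appears. This is a contradiction, by the classical point--line construction (see Reiman~\cite{Reiman}).

\begin{lemma}\label{plane}
For $s=4t^2$, some $C_4$-free subgraph of $K_{s,s}$ has average degree at least $t$.
\end{lemma}
\begin{proof}
Let $q$ be a power of 2 with $t<q\leq 2t$. The incidence graph between the $q^2\leq s$ points of $\mathbb{F}_q^2$ and the $q^2$ non-vertical lines is $q$-regular. It is $C_4$-free, as two lines share at most one point.
\end{proof}

Call $(A,B)$ a \emph{$k$-pair} in a graph if $A$ and $B$ are disjoint non-empty vertex sets, $|A|\geq |B|$, and every vertex in $A$ has at least $k$ neighbours in $B$. In particular, $|A|\geq|B|\geq k$. A standard observation provides the first pair for the iteration.

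\begin{lemma}\label{start}
If $d(G)\geq 4k$, then $G$ has a bipartite subgraph whose classes form a $k$-pair in it.
\end{lemma}
\begin{proof}
A maximum cut of $G$ has at least $e(G)/2\geq k|V(G)|$ edges. Repeatedly deleting vertices with degree less than $k$ cannot remove all these edges, so it leaves a bipartite graph with minimum degree at least $k$. Let $A$ be its larger class and $B$ the other.
\end{proof}

The whole difficulty lies in the next lemma. We pack stars centred in $A$ greedily, without creating a 4-cycle, and use the packing to define a candidate pair $(A_v,B_v)$ for every $v\in B$. Greedy selection in very unbalanced bipartite graphs is in the spirit of K\"uhn and Osthus~\cite{KO,KO2}, and a related hypergraph lemma appears in~\cite[Section~4]{DGHMS}. What is added here is the count: each vertex missed by the packing lies in \emph{many} of the sets $A_v$. This multiplicity outweighs the total size of the sets $B_v$, and so $A$ need not be any larger than $B$ to begin with.

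\begin{lemma}\label{key}
Let $k\geq 2t$, and suppose that every $C_4$-free subgraph of $G$ has average degree less than $t$. If $(A,B)$ is a $4tk$-pair in $G$, then there are a vertex $v\in B$ and a $k$-pair $(A',B')$ in $G$ with
\[
A'\subset A\cap N_G(v),\qquad B'\subset B\setminus\{v\}\qquad\text{and}\qquad |A'|\geq \frac{k}{2t}|B'|.
\]
\end{lemma}
\begin{proof}
Let $H$ be maximal among the $C_4$-free spanning subgraphs of $G[A,B]$ in which each vertex of $A$ has degree $0$ or $2t$. As $d(H)<t$ and $|B|\leq|A|$, we have $e(H)<t|A|$. Thus, more than half of the vertices of $A$ are isolated in $H$. For each $v\in B$, let
\begin{align*}
B_v&=\{w\in B\setminus\{v\}: v\text{ and }w\text{ have a common neighbour in }H\},\\
A_v&=\{a\in A\cap N_G(v): |N_G(a)\cap B_v|\geq k\}.
\end{align*}
Each non-isolated vertex of $A$ accounts for fewer than $(2t)^2$ ordered pairs $(v,w)$ with $w\in B_v$, so
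\begin{equation}\label{small}
\sum_{v\in B}|B_v|\leq (2t)^2\cdot\frac{|A|}{2}=2t^2|A|.
\end{equation}

We claim that each $a\in A$ which is isolated in $H$ belongs to $A_v$ for at least $2tk$ vertices $v$. If not, then $X=\{v\in N_G(a)\cap B: a\notin A_v\}$ has size at least $2tk$, while $|X\cap B_v|\leq k-1$ for every $v\in X$. Repeatedly select a vertex $v$ remaining in $X$, and discard $\{v\}\cup B_v$ from $X$. At most $k$ vertices are lost each time, so we can select $2t$ vertices, no two of which have a common neighbour in $H$. Adding to $H$ the edges from $a$ to these vertices creates no 4-cycle, contrary to the maximality of $H$.

By the claim and \eqref{small},
\[
\sum_{v\in B}|A_v|>2tk\cdot\frac{|A|}{2}\geq\frac{k}{2t}\sum_{v\in B}|B_v|.
\]
Hence, some $v\in B$ has $|A_v|>\frac{k}{2t}|B_v|\geq |B_v|$. Then $A_v$ is non-empty, and each of its vertices has at least $k$ neighbours in $B_v$, so we can take $(A',B')=(A_v,B_v)$.
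\end{proof}

It remains only to iterate.

\begin{proof}[Proof of Theorem~\ref{main}]
We take $c=14$. For $t=1$ a single edge will do, so let $t\geq 2$ and $s=4t^2$. Let $G$ be a graph with
\[
d(G)\geq t^{14t^2}\geq (t^3)^{s+2}\geq (4t)^{s+2}=4s(4t)^s.
\]
By Lemma~\ref{start}, we may replace $G$ by a bipartite subgraph whose classes form an $s(4t)^s$-pair $(A_0,B_0)$. Its $C_4$-free subgraphs have girth at least 6, so suppose that they all have average degree less than $t$.

For $i=1,\ldots,s$ in turn, Lemma~\ref{key} gives a vertex $v_i\in B_{i-1}$ and an $s(4t)^{s-i}$-pair $(A_i,B_i)$ with $A_i\subset A_{i-1}\cap N_G(v_i)$ and $B_i\subset B_{i-1}\setminus\{v_i\}$. The vertices $v_1,\ldots,v_s$ are distinct, each is adjacent to all of $A_s$, and $|A_s|\geq s$. Thus $G$ contains $K_{s,s}$, and Lemma~\ref{plane} gives a contradiction.
\end{proof}

\section{Improved upper bound}\label{sec:better}
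For Theorem~\ref{better}, we stop the iteration after $t$ steps rather than $4t^2$. At that point we have only $t$ vertices $v_i$, but the last inequality in Lemma~\ref{key} shows that they have very many common neighbours. We make this a contradiction by first thinning out the neighbourhood of each vertex in $A$. The idea of working inside a single neighbourhood was prompted by a theorem of Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST2}, which finds either an induced $C_4$-free subgraph with large average degree or a dense subgraph on about $d(G)$ vertices.

The thinning uses the same greedy packing as before. We also need Tur\'an's theorem, in the form that an $n$-vertex graph $F$ has an independent set with size at least $n/(d(F)+1)$ (see, e.g.,~\cite{AS}).

\begin{lemma}\label{thin}
Suppose that every $C_4$-free subgraph of $G$ has average degree less than $t$. Let $A,X\subset V(G)$ be disjoint, with $|X|=n$. Then, there is a set $Y\subset X$ with $|Y|\geq n/t^2$ such that fewer than $n$ vertices of $A$ have $t$ or more neighbours in $Y$.
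\end{lemma}
\begin{proof}
Let $H$ be maximal among the $C_4$-free spanning subgraphs of $G[A,X]$ in which each vertex of $A$ has degree $0$ or $t$. Let $U\subset A$ be the set of those with degree $t$. As $2t|U|/(|U|+n)=d(H[U,X])<t$, we have $|U|<n$.

Form a graph $F$ on $X$ by joining two vertices when they have a common neighbour in $H$. Then $e(F)\leq\binom t2 n$, so $d(F)+1\leq t^2$, and $F$ has an independent set $Y$ with $|Y|\geq n/t^2$. If a vertex of $A\setminus U$ had $t$ neighbours in $Y$, then the corresponding $t$ edges could be added to $H$ without creating a 4-cycle. By maximality, there is no such vertex.
\end{proof}

We now apply this to every neighbourhood, and run the iteration on what is left.

\begin{proof}[Proof of Theorem~\ref{better}]
Let $k=2t^3(4t)^t$ and $n=k^2/(2t)=t^2(4t)^tk$, so that $4n=8t^5(4t)^{2t}\leq(4t)^{2t+5}$. By Lemma~\ref{start}, the given graph has a bipartite subgraph $G$ whose classes form an $n$-pair $(A,B)$. As before, suppose that every $C_4$-free subgraph of $G$ has average degree less than $t$.

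For each $a\in A$, apply Lemma~\ref{thin} to $A$ and a set of $n$ neighbours of $a$, obtaining a set $Y_a\subset N_G(a)$ with $|Y_a|\geq (4t)^tk$. Let $G'$ be the spanning subgraph of $G$ in which each $a\in A$ has neighbourhood $Y_a$. Then $(A,B)$ is a $(4t)^tk$-pair in $G'$.

Applying Lemma~\ref{key} $t$ times in $G'$, we get distinct vertices $v_1,\ldots,v_t\in B$ and a $k$-pair $(A',B')$ such that $A'\subset A\cap N_{G'}(v_i)$ for every $i$, and
\[
|A'|\geq\frac{k}{2t}|B'|\geq\frac{k^2}{2t}=n.
\]
Fix any $a\in A'$. Then $v_1,\ldots,v_t\in Y_a$, so every vertex of $A'$ has at least $t$ neighbours in $Y_a$. As $|A'|\geq n$, this contradicts the choice of $Y_a$.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item Let $f_6(t)$ be the least average degree which forces a subgraph with girth at least 6 and average degree at least $t$. The construction in~\cite{MPS} and Theorem~\ref{better} give $t^{3-o(1)}\leq f_6(t)\leq 2^{O(t\log t)}$. Our argument loses a factor of $4t$ in each of $t$ steps, and does not settle the question from~\cite{MPS} of whether $f_6(t)$ grows polynomially.
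\item The estimate \eqref{small} counts paths of length two with their middle vertex in $A$, where the degrees of $H$ are bounded. To avoid 6-cycles too, one would have to count paths of length four with their middle vertex in $B$, where we have no such bound. This is where the proof stops short of the case $g=8$ of Thomassen's conjecture.
\item The analogue of Theorem~\ref{main} for chromatic number, part of a problem of Erd\H{o}s and Hajnal, is now known to fail for any bound. Kohlmeyer and Kruer constructed graphs with arbitrarily large chromatic number whose $C_4$-free subgraphs are all 6-colourable. See Nguyen and Walczak~\cite{NW} for an account, in which 6 is lowered to 3.
\end{itemize}

\end{document}
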